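\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sd}{\mathscr S}
\newcommand{\St}{\tilde{\mathscr S}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Uniform stability for the matrix inverse Sturm--Liouville\\[0.2cm] problem without a Riesz basis bound}
\end{center}
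\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We study the recovery of a self-adjoint $(m\times m)$ Sturm--Liouville operator on $(0,\pi)$ from its eigenvalues and norming vectors. The known uniform stability theorem requires a bound for the remainders in the spectral asymptotics and a lower bound $\eps>0$ for a Riesz basis built from the data. We prove that, for the $L_2$-norm of the potential multiplied by $(\pi-x)^\gamma$, the second requirement can be dropped if and only if $\gamma>3/2$. For each such $\gamma$ we find the exact order of the modulus of continuity, with constants independent of $m$. For $\eps>0$ we obtain two-sided unweighted estimates, and we show that the best constant in the known theorem has order $m^{3/2}\eps^{-5}$.

\section{Introduction}

We deal with the boundary value problem $\mathcal L(Q,h,H)$ given by
\begin{gather}
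-Y''+Q(x)Y=\la Y,\quad 0<x<\pi, \label{eqv}\\
Y'(0)-hY(0)=0,\qquad Y'(\pi)+HY(\pi)=0. \label{bc}
\end{gather}
Here $Y$ takes values in $\mathbb C^m$, the matrices $Q(x)$, $h$, $H$ are Hermitian, and the entries $q_{jk}$ of $Q$ lie in $L_2(0,\pi)$. Let $\{Y_u\}$ be an orthonormal basis of eigenfunctions, with eigenvalues $\la_u$. The inverse problem is to find $Q$, $h$, $H$ from the \emph{spectral data} $\Sd=\{\la_u,v_u\}$, where $v_u=Y_u(0)$. Our subject is its unconditional uniform stability, that is, estimates that assume bounds on the data and none on the unknown coefficients.

Uniqueness for this problem was proved by Yurko \cite{Y06}. Spectral data of matrix operators were characterized by Chelkak and Korotyaev \cite{CK09}, Mykytyuk and Trush \cite{MT10}, and Bondarenko \cite{B11,B19}. For $m=1$, unconditional uniform stability is due to Savchuk and Shkalikov \cite{SS10,SS13} and Hryniv \cite{H11}, who assume that the eigenvalues are uniformly separated and the norming constants stay away from zero. Non-self-adjoint and higher-order scalar operators are treated in \cite{B24,B26}. For star graphs, Chitorkin and Bondarenko \cite{CB26} and Kuznetsova \cite{K26} have recently obtained uniform estimates under a priori bounds on the potentials; those of \cite{K26} are two-sided.

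The closest work, and to our knowledge the strongest one for \eqref{eqv}--\eqref{bc} with $m>1$, is Bondarenko's paper \cite{B25}. It introduces the set $\mathcal S_{\Om,\eps}$ of data for which the remainders in the asymptotic formulas are bounded by $\Om$ and the Riesz basis $\{v_u\cos(\sqrt{\la_u}\,x)\}$ has lower bound $\eps>0$. Its main result \cite[Theorem~3.8]{B25} is the estimate
\begin{equation}\label{old}
\sum_{j,k=1}^m\|q_{jk}-\tilde q_{jk}\|_{L_2}+\|h-\tilde h\|+\|H-\tilde H\|\le \mathfrak C\,Z,\qquad \Sd,\St\in\mathcal S_{\Om,\eps}.
\end{equation}
The quantity $Z$, recalled in \eqref{defZ}, compares the data by means of a partition of the spectrum into groups. The constant $\mathfrak C=\mathfrak C(m,\Om,\eps)$ comes from a compactness argument and is not estimated. The two problems must have the same matrix
\begin{equation}\label{om}
\om=h+H+\frac12\int_0^\pi Q(x)\,dx .
\end{equation}

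We improve this theorem in three ways.
\begin{enumerate}
\item \emph{We remove the Riesz basis bound.} Under the bound $\Om$ alone, instability is confined to the endpoint $x=\pi$. The function $(\pi-x)^\gamma Q$ depends uniformly continuously on the data exactly when $\gamma>3/2$, and we determine the order of the modulus of continuity (Theorem~\ref{thm:free}).
\item \emph{We replace $Z$ by a metric for which the estimates are two-sided.} No partition is needed, $\om$ and $\tilde\om$ may differ, and the constants do not depend on $m$ (Theorem~\ref{thm:two}).
\item \emph{We find the order of the best constant in \eqref{old}.} For fixed $\Om\ge1$ it is $m^{3/2}\eps^{-5}$ (Theorem~\ref{thm:const}).
\end{enumerate}
Other boundary conditions, including the star graph of \cite{B25}, are not considered here.

Like Hryniv \cite{H11}, we use the Gelfand--Levitan equation \cite{GL51} and the positivity of its operator. A related matrix technique appears in \cite{MT10}. The new ingredients are two inequalities for functions vanishing near $x=\pi$, Lemmas~\ref{lem:markov} and~\ref{lem:lower}, which remain uniform when the Riesz basis degenerates. Their proofs combine the series argument of Duffin and Eachus \cite{DE42} with a difference operator annihilating finitely many frequencies. The latter device goes back to Prony and is akin to the one used by Haraux \cite{Har89} for Ingham inequalities.

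Section~\ref{sec:prelim} fixes the notation and the classes of data, and Section~\ref{sec:main} states the results. Section~\ref{sec:GL} sets up the Gelfand--Levitan equation, and Section~\ref{sec:key} proves the two inequalities. Sections~\ref{sec:inv} and~\ref{sec:dir} treat the inverse and the direct problem. In Section~\ref{sec:Z} we compare our metric with $Z$. The lower bounds are proved in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Our {\bf notation} is as follows.
\begin{itemize}
\item $|\xi|$ is the Euclidean norm of a vector. For matrices and operators, $\|\cdot\|=\|\cdot\|_\infty$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The index $p$ is always $2$ or $\infty$.
\item For a matrix function $X=[x_{jk}]$, we write $\|X\|_{L_2,p}$ for the $p$-norm of the operator $\xi\mapsto X(\cdot)\xi$ from $\mathbb C^m$ to $L_2$. Thus
\[
\|X\|_{L_2,\infty}=\sup_{|\xi|=1}\|X\xi\|_{L_2},\qquad \|X\|_{L_2,2}^2=\sum_{j,k}\|x_{jk}\|_{L_2}^2,
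\]
\begin{equation}\label{norms}
\sum_{j,k}\|x_{jk}\|_{L_2}\le m\|X\|_{L_2,2}\le m^{3/2}\|X\|_{L_2,\infty}.
\end{equation}
If $X$ is Hermitian, then $|\int Xg\,dt|\le\|X\|_{L_2,\infty}\|g\|_{L_2}$ by duality.
\item Eigenvalues are listed in nondecreasing order, with multiplicities, by the lexicographically ordered pairs $u=(n,k)$, $n\ge0$, $1\le k\le m$. (In \cite{B25}, $n$ starts from $1$.) We put $\rho_u=\sqrt{\la_u}\in[0,\infty)\cup i(0,\infty)$ and
\[
\be_u=v_uv_u^*,\qquad A_n=\sum_{k=1}^m\be_{nk},\qquad B_n=\sum_{k=1}^m(\rho_{nk}-n)\be_{nk}.
\]
For $\mathcal L(0,0,0)$ we have $\rho_{nk}=n$ and $A_n=a_nI$, where $a_0=\frac1\pi$ and $a_n=\frac2\pi$ for $n\ge1$.
\item A tilde marks objects of a second problem, and $\hat X=X-\tilde X$.
\item Always $\Om\ge1$. The symbols $C_0,c_0$ denote positive absolute constants. \emph{The letter $C$ without arguments denotes positive numbers not exceeding $e^{C_0\Om}$.} Constants such as $C(\Om,\gamma)$ depend only on the listed arguments. None of these constants depends on $m$.
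\end{itemize}
Let $U$ be a finite set of indices and let $V$ be the matrix with columns $v_u$, $u\in U$. Then $\sum_U c_u\be_u=V\operatorname{diag}(c_u)V^*$, so
\begin{equation}\label{basic}
\Bigl\|\sum_{u\in U}c_u\be_u\Bigr\|\le\max_{u\in U}|c_u|\,\Bigl\|\sum_{u\in U}\be_u\Bigr\|,\qquad c_u\in\mathbb C.
\end{equation}

\begin{prop}[\cite{B19}; see {\cite[Theorems 2.4 and 9.1]{B25}}]\label{prop:known}
{\rm(i)} Let $\om_1\le\dots\le\om_m$ be the eigenvalues of the matrix \eqref{om}, and let $\Pi_k$ be the orthogonal projector onto $\ker(\om-\om_kI)$. Then the following sequences are square summable:
\[
(n+1)(\rho_{nk}-n)-\frac{\om_k}\pi,\qquad (n+1)\Bigl(A_n-\frac2\pi I\Bigr),\qquad \sum_{s:\,\om_s=\om_k}\be_{ns}-\frac2\pi\Pi_k .
\]
{\rm(ii)} Let real nondecreasing numbers $\la_u$ and vectors $v_u$ be given. Suppose that $(n+1)(\rho_{nk}-n)$ and $(n+1)(A_n-\frac2\pi I)$ are square summable and that $\{v_u\cos\rho_ux\}$ is complete in $L_2((0,\pi);\mathbb C^m)$. Then $\{\la_u,v_u\}$ are the spectral data of a problem with $\om=0$.
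\end{prop}

By (i), the sequence $(n+1)B_n-\frac2{\pi^2}\om$ is square summable. Hence $\om=\frac{\pi^2}2\lim nB_n$ is read off from the data, and the data of every problem belong to one of the following classes.

\begin{defin}\label{def:D}
The class $\mathcal D_\Om$ consists of the spectral data of problems \eqref{eqv}--\eqref{bc} such that
\begin{equation}\label{class}
\begin{gathered}
|\rho_{nk}-n|\le\frac\Om{n+1},\qquad \sum_{n\ge0}(n+1)^2\Bigl\|A_n-\frac2\pi I\Bigr\|^2\le\Om^2,\\
\sum_{n\ge0}\Bigl\|(n+1)B_n-\frac{2\om}{\pi^2}\Bigr\|^2\le4\Om^4.
\end{gathered}
\end{equation}
An index $n\ge1$ is \emph{regular} if $|\rho_{nk}-n|\le\frac1{10}$ for all $k$ and $\frac1\pi I\le A_n\le\frac4\pi I$. All other indices, including $n=0$, are \emph{exceptional}. The class $\mathcal D_{\Om,N}$ consists of the data in $\mathcal D_\Om$ with at most $N$ exceptional indices.
\end{defin}

For regular $n$, the numbers $\rho_{nk}$ are real. All $n\ge10\Om-1$ are regular, so $\mathcal D_\Om=\mathcal D_{\Om,N}$ for $N\ge10\Om$. Introduce the quadratic form
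\[
\q[g]=\sum_u\Bigl|v_u^*\int_0^\pi g(t)\cos\rho_ut\,dt\Bigr|^2,\qquad g\in L_2((0,\pi);\mathbb C^m).
\]
We say that $\Sd$ has \emph{lower bound} $\eps\in[0,1]$ if $\q[g]\ge\eps^2\|g\|_{L_2}^2$ for all $g$. For $\eps=0$ this is no restriction. Since $\{v_u\cos\rho_ux\}$ is a Riesz basis (see Section~\ref{sec:GL}), the condition is equivalent to the inequality $\|\sum c_uv_u\cos\rho_ux\|_{L_2}\ge\eps\|c\|_{l_2}$ used in \cite{B25}.

In these terms, the set $\mathcal S_{\Om,\eps}$ of \cite{B25} consists of the data with $\om=0$ and lower bound $\eps$ for which
\begin{equation}\label{oldclass}
\sum_{n,k}(n+1)^2|\rho_{nk}-n|^2\le\Om^2,\qquad \sum_n(n+1)^2\Bigl\|A_n-\frac2\pi I\Bigr\|^2\le\Om^2 .
\end{equation}
We also allow $\eps=0$ here. By \eqref{basic}, such data satisfy \eqref{class}. Each exceptional $n\ge1$ contributes at least $(n+1)^2/100$ to one of the sums \eqref{oldclass}. So the number $N$ of exceptional indices satisfies $N^3/3\le1+200\Om^2$, and
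\begin{equation}\label{incl}
\mathcal S_{\Om,\eps}\subset\mathcal S_{\Om,0}\subset\mathcal D_{\Om,N},\qquad N=\lfloor9\Om^{2/3}\rfloor .
\end{equation}

Finally, let $J_1,J_2,\dots$ be any partition of the indices $u$ into consecutive finite blocks, and let $\be(J_s)=\sum_{u\in J_s}\be_u$. The quantity in \eqref{old} is
\begin{equation}\label{defZ}
\begin{gathered}
Z=\Bigl(\sum_{s\ge1}s^2\zeta_s^2\Bigr)^{1/2},\\
\zeta_s=\sum_{u\in J_s}|\hat\rho_u|+\sum_{u,u'\in J_s}\bigl(|\rho_u-\rho_{u'}|+|\tilde\rho_u-\tilde\rho_{u'}|\bigr)+\|\hat\be(J_s)\|.
\end{gathered}
\end{equation}

\section{Main results}\label{sec:main}

We associate with the data the Hermitian matrix function
\begin{equation}\label{Phi}
\Phi(t)=\sum_{n=0}^\infty\Bigl(\sum_{k=1}^m\be_{nk}\cos\rho_{nk}t-a_n\cos nt\,I\Bigr),\qquad|t|<2\pi .
\end{equation}
It belongs to $W_2^1$ by Lemma~\ref{lem:Phi}. We measure the distance between $\Sd$ and $\St$ by
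\[
d_p=\|\hat\Phi(0)\|_p+\|\hat\Phi'\|_{L_2(0,2\pi),p}+\|\hat\om\|_p .
\]
It does not depend on the choice of eigenfunctions. On $\mathcal D_\Om$ we have $d_\infty\le CZ$ for every partition (Lemma~\ref{lem:Z}), and there is no reverse inequality (Example~\ref{ex:Z}).

We also use a \emph{relative distance} $\vartheta$, the least number such that $\q\le(1+\vartheta)\tilde\q$ and $\tilde\q\le(1+\vartheta)\q$. For instance, $\vartheta\le t$ if the spectra coincide and, at each eigenvalue $\la$, the matrices $\sum_{\la_u=\la}\be_u$ and $\sum_{\la_u=\la}\tilde\be_u$ bound each other up to the factor $1+t$.

The first theorem involves no Riesz basis bound. For $\gamma\ge0$, consider the modulus of continuity
\[
\mathfrak M(\de)=\sup\bigl\{\|(\pi-x)^\gamma(Q-\tilde Q)\|_{L_2,\infty}\colon\ \Sd,\St\in\mathcal D_{\Om,N},\ d_\infty\le\de\bigr\}.
\]

\begin{thm}\label{thm:free}
For $0<\de\le\frac12$, put
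\[
\varpi(\de)=\begin{cases}
\de^{(\gamma-3/2)/(4N-3)},&\frac32<\gamma<4N-\frac32,\\
\de\sqrt{\log(1/\de)},&\gamma=4N-\frac32,\\
\de,&\gamma>4N-\frac32.
\end{cases}
\]
\begin{enumerate}
\item[\rm(i)] If $\gamma>\frac32$, then $\mathfrak M(\de)\le C(\Om,N,\gamma)\,\varpi(\de)$.
\item[\rm(ii)] Let $\Om\ge N^{3/2}$ and let $\de$ be small. Then $\mathfrak M(\de)\ge c(N,\gamma)\,\varpi(\de)$ for $\gamma>\frac32$, and $\mathfrak M(\de)\ge c(N,\gamma)$ for $\gamma\le\frac32$, where $c(N,\gamma)>0$.
\item[\rm(iii)] If $\gamma>\frac32$ and $\Sd,\St\in\mathcal D_\Om$, then $\|(\pi-x)^\gamma(Q-\tilde Q)\|_{L_2,\infty}\le C(\Om,\gamma)(d_\infty+\vartheta)$.
\end{enumerate}
\end{thm}

As for the boundary coefficients, we shall see that $h=-\Phi(0)$, so $\|\hat h\|\le d_\infty$. The coefficient $H$ is unbounded on $\mathcal D_\Om$ (see Section~\ref{sec:sharp}). With the right-hand side of \eqref{old}, the result takes the following form.

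\begin{cor}\label{cor:free}
If $\gamma\ge36\,\Om^{2/3}$, then for all $\Sd,\St\in\mathcal S_{\Om,0}$ and all partitions
\[
\|(\pi-x)^\gamma(Q-\tilde Q)\|_{L_2,\infty}+\|h-\tilde h\|\le C(\Om,\gamma)\,Z .
\]
No such estimate holds for $\gamma\le4\lfloor\Om^{2/3}\rfloor-\frac32$.
\end{cor}

Next we turn to unweighted norms. Put $\mathsf D_p=\|Q-\tilde Q\|_{L_2,p}+\|h-\tilde h\|_p+\|H-\tilde H\|_p$.

\begin{thm}\label{thm:two}
Let $\Sd,\St\in\mathcal D_\Om$. Then
\begin{equation}\label{direct}
d_2\le e^{C_0\Om}\,\mathsf D_2 .
\end{equation}
If both data have lower bound $\eps>0$, then for $p=2,\infty$
\begin{equation}\label{inverse}
\mathsf D_p\le e^{C_0\Om}\eps^{-5}d_p,\qquad \|Q\|_{L_2,\infty}+\|h\|+\|H\|\le e^{C_0\Om}\eps^{-3}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:const}
For $m\ge1$, $\Om\ge1$ and $0<\eps\le\frac12$, the least constant in \eqref{old} satisfies
\[
c_0\,m^{3/2}\eps^{-5}\le\mathfrak C(m,\Om,\eps)\le e^{C_0\Om}m^{3/2}\eps^{-5}.
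\]
A factor exponential in $\Om$ is necessary, since $\liminf_{\eps\to0}\eps^5\,\mathfrak C(1,\Om,\eps)\ge c_0\Om^{-2}e^{2\pi\Om}$.
\end{thm}

We do not determine the best value of $C_0$. All our upper bounds for the inverse problem follow from pointwise estimates.

\begin{thm}\label{thm:point}
Let $\Sd,\St\in\mathcal D_{\Om,N}$ have lower bound $\eps\in[0,1]$. Put
\[
z=\pi-x+\eps^2,\qquad \alpha=\eps^2+(1-x/\pi)^{4N-3}.
\]
Then, for almost all $x\in(0,\pi)$,
\begin{align}
\|Q(x)+2\Phi'(2x)\|&\le Cz^{-2},\label{p1}\\
\|\hat Q(x)+2\hat\Phi'(2x)\|_p&\le Cz^{-2}\alpha^{-1}d_p,\label{p2}\\
\|\hat Q(x)+2\hat\Phi'(2x)\|&\le Cz^{-2}(d_\infty+\vartheta).\label{p3}
\end{align}
\end{thm}

\section{Gelfand--Levitan equation}\label{sec:GL}

In Sections~\ref{sec:GL}--\ref{sec:Z}, all data belong to $\mathcal D_\Om$. This section collects standard facts in a form that is uniform in $m$.

\begin{lem}\label{lem:Phi}
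The series \eqref{Phi} converges with uniformly bounded partial sums. Its sum lies in $W_2^1(-2\pi,2\pi)$, and
\begin{gather}
\|\om\|+\sup_t\|\Phi(t)\|+\|\Phi'\|_{L_2,\infty}\le C,\label{estPhi}\\
\Bigl\|\sum_uc_uv_ue^{\pm i\rho_ut}\Bigr\|_{L_2(0,2\pi)}\le C\|c\|_{l_2}.\label{bessel}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{class} and \eqref{basic}, $\|A_n\|\le2\Om$ and $\|B_n\|\le2\Om^2/(n+1)$, so $\|\om\|\le C$. The term $n=0$ of \eqref{Phi} has $C^1$-norm at most $C$. For $n\ge1$, expansion in powers of $\rho_{nk}-n$ turns the $n$th term into
\[
\Bigl(A_n-\frac2\pi I\Bigr)\cos nt-tB_n\sin nt-\frac{t^2}2B_n^{(2)}\cos nt+r_n(t),\qquad B_n^{(2)}=\sum_k(\rho_{nk}-n)^2\be_{nk}.
\]
By \eqref{basic}, $\|r_n(t)\|+\|r_n'(t)\|\le Cn^{-2}$ on $[0,2\pi]$. Each of the sequences
\[
X_n=A_n-\frac2\pi I,\qquad X_n=B_n-\frac{2\om}{\pi^2n},\qquad X_n=B_n^{(2)}
\]
satisfies $\sum n^2\|X_n\|^2\le C$. A trigonometric series with such coefficients converges absolutely. Parseval's identity for the vectors $nX_n\xi$ shows that its derivative has $\|\cdot\|_{L_2,\infty}$-norm at most $C$. The remaining series $-\frac{2\om}{\pi^2}\,t\sum n^{-1}\sin nt$ converges boundedly on $[0,2\pi)$ to $\om t(t-\pi)/\pi^2$. Since $\Phi$ is even, this proves the assertions about $\Phi$.

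To get \eqref{bessel}, expand $e^{\pm i(\rho_{nk}-n)t}$ in powers of $t$ and apply Parseval's identity to each power. The left-hand side is at most $\sum_l\frac{(2\pi\Om)^l}{l!}(4\pi\Om)^{1/2}\|c\|_{l_2}$.
\end{proof}

We extend $\Phi$ continuously to $\mathbb R$ as a constant for $|t|\ge2\pi$. Put $F(s,t)=\frac12(\Phi(s+t)+\Phi(s-t))$, and let $\bF_x$ be the operator with kernel $F$ in $\mathcal H_x=L_2((0,x);\mathbb C^m)$. We always extend $g\in\mathcal H_x$ to an even function on $\mathbb R$ vanishing outside $[-x,x]$. Then $\int_0^xF(s,t)g(t)\,dt=\frac12(\Phi*g)(s)$.

The cosine series of $g$ on $(0,\pi)$ converges to $g$ in $L_2(0,2\pi-x)$. Therefore, termwise integration of \eqref{Phi} gives
\[
g(s)+\tfrac12(\Phi*g)(s)=\sum_u\Bigl(v_u^*\int_0^xg(t)\cos\rho_ut\,dt\Bigr)v_u\cos\rho_us,\qquad0<s<2\pi-x.
\]
Together with \eqref{bessel}, this yields
\begin{equation}\label{form}
\q[g]=((I+\bF_x)g,g),\qquad\|\Phi*g\|_{L_2(x,2\pi-x)}\le C\q[g]^{1/2},\qquad g\in\mathcal H_x.
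\end{equation}

We use the classical transformation operator (see \cite[Section~1.3]{FY01}, and \cite{JL98} for systems). It represents the eigenfunctions as
\begin{equation}\label{transf}
Y_u(x)=v_u\cos\rho_ux+\int_0^xK(x,t)v_u\cos\rho_ut\,dt .
\end{equation}
As a function of $x_\pm=(x\pm t)/2$, the kernel is the continuous solution of the Volterra equation
\[
K=h+\frac12\int_0^{x_+}Q+\frac12\int_0^{x_-}Q+\int_0^{x_+}\!\!\int_0^{x_-}Q(x_+'+x_-')\,K\,dx_-'\,dx_+' .
\]
The last term is continuously differentiable. Hence $K$, like $F$, is absolutely continuous in $x$, with square integrable derivative on the triangle $0<t<x<\pi$. By Fubini's theorem, the integrals involving $K$ and $F$ below may be differentiated by the Leibniz rule for almost all $x$. The Hermitian matrix $b(x)=K(x,x)$ satisfies
\begin{equation}\label{recover}
Q=2b',\qquad h=b(0),\qquad H=\om-b(\pi).
\end{equation}

Let $\mathbf K$ be the Volterra operator with kernel $K$, and let $\mathbf Xc=\sum c_uv_u\cos\rho_ux$. By \eqref{transf}, the operator $(I+\mathbf K)\mathbf X\colon l_2\to\mathcal H_\pi$ is unitary. So $\mathbf X$ is invertible, $I+\bF_\pi=\mathbf X\mathbf X^*$ is positive definite, and $(I+\mathbf K)(I+\bF_\pi)=(I+\mathbf K^*)^{-1}$. Comparing the kernels below the diagonal, we get the Gelfand--Levitan equation
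\begin{equation}\label{GL}
K(x,t)+F(x,t)+\int_0^xK(x,s)F(s,t)\,ds=0,\qquad0\le t\le x\le\pi .
\end{equation}
In particular, $h=-\Phi(0)$.

\section{Functions vanishing near the endpoint}\label{sec:key}

Fix $x\in(0,\pi)$ and $g\in\mathcal H_x$, and put $y=\pi-x$. No lower bound $\eps$ is used in this section. The gap of length $y$ leaves room to translate $g$, and a combination of translates has no exceptional frequencies. The regular part of the data is enough to control that combination.

Let $N$ be the number of exceptional indices. The set $\mathcal B=\{j\in\mathbb Z\colon|j|\text{ is exceptional}\}$ contains $0$, lies in $(-10\Om,10\Om)$, and has $M=2N-1\le20\Om$ elements. Let $\{e_k\}$ be the standard basis of $\mathbb C^m$. Consider the operator $S\colon l_2\to L_2((-\pi,\pi);\mathbb C^m)$ that sends the standard basis of $l_2$ to the system
\[
\tfrac12v_{nk}e^{\pm i\rho_{nk}t}\quad(n\text{ regular}),\qquad(2\pi)^{-1/2}e_ke^{ijt}\quad(j\in\mathcal B),\qquad1\le k\le m.
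\]
Define $S_0$ in the same way, with $\rho_{nk}$ replaced by $n$. Then $S_0S_0^*$ multiplies the $j$th Fourier coefficient by $\frac\pi2A_{|j|}$ for $j\notin\mathcal B$ and by $I$ for $j\in\mathcal B$. Thus $\frac12I\le S_0S_0^*\le2I$.

As in \cite{DE42}, write $S=\sum_{l\ge0}\frac{(it)^l}{l!}S_0\Lambda^l$, where $\Lambda$ is diagonal with entries $\pm(\rho_{nk}-n)$ and $0$. We get $\|S-S_0\|\le\sqrt2(e^{\pi/10}-1)<0.53$, and so
\begin{equation}\label{frame}
\|w\|_{L_2}\le6\|S^*w\|_{l_2},\qquad w\in L_2((-\pi,\pi);\mathbb C^m).
\end{equation}
Moreover, if $w$ is extended by zero, then
\begin{equation}\label{SS}
SS^*w=w+\tfrac12\Phi_{\rm r}*w\quad\text{on }(-\pi,\pi),
\end{equation}
where $\Phi_{\rm r}$ is the part of the series \eqref{Phi} with regular $n$. At most $10\Om$ terms are omitted, each of $C^1$-norm at most $C$. Hence $\Phi_{\rm r}$ also satisfies \eqref{estPhi}.

Write $w^\wedge(\rho)=\int w(t)e^{-i\rho t}dt$, so that $\q[g]=\frac14\sum_u|v_u^*g^\wedge(\rho_u)|^2$. For real $\eta$ with $|\eta|\le y/M$, put
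\[
E(\rho)=\prod_{j\in\mathcal B}\bigl(1-e^{i(\rho-j)\eta}\bigr)=1+\sum_{l=1}^Mc_l(\eta)e^{il\eta\rho},\qquad w_\eta(t)=g(t)+\sum_{l=1}^Mc_l(\eta)g(t+l\eta).
\]
We have $|c_l|+|c_l'|\le C$, and $|E|\le2^M\le C$ on $\mathbb R$. The function $w_\eta$ is supported in $[-\pi,\pi]$, and $w_\eta^\wedge=Eg^\wedge$. Since $E$ vanishes on $\mathcal B$ and $g^\wedge$ is even, the only components of $S^*w_\eta$ that can be nonzero are
\begin{equation}\label{comp}
\tfrac12E(\pm\rho_{nk})\,v_{nk}^*g^\wedge(\rho_{nk}),\qquad n\text{ regular}.
\end{equation}
Now \eqref{frame} gives
\begin{equation}\label{estw}
\|w_\eta\|_{L_2}\le C\q[g]^{1/2}.
\end{equation}

\begin{lem}\label{lem:markov}
Let $\Psi$ be a locally absolutely continuous Hermitian matrix function on $\mathbb R$ with $\sup\|\Psi\|+\|\Psi'\|_{L_2,\infty}\le\mu$, and let $G=\frac12\Psi*g$. If $s$ is an endpoint of an interval $\mathcal I$ of length $y$, then
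\begin{equation}\label{markov}
|G(s)|+y|G'(s)|\le C\bigl(y^{-1/2}\|G\|_{L_2(\mathcal I)}+\mu\,\q[g]^{1/2}\bigr).
\end{equation}
In particular, for $\Psi=\Phi$,
\begin{equation}\label{markov2}
|G^{(j)}(s)|\le Cy^{-j-1/2}\q[g]^{1/2},\qquad j=0,1,\quad x\le s\le2\pi-x.
\end{equation}
\end{lem}

\begin{proof}
The function $G$ is continuously differentiable, and for $j=0,1$
\begin{equation}\label{recur}
G^{(j)}(s)+\sum_{l=1}^Mc_l(\eta)G^{(j)}(s+l\eta)=\tfrac12(\Psi^{(j)}*w_\eta)(s).
\end{equation}
By \eqref{estw}, the right-hand side is at most $C\mu\,\q[g]^{1/2}$ in norm. Suppose that $\mathcal I=(s,s+y)$; in the other case one uses negative $\eta$. Take a smooth function $\phi\ge0$ supported in $(0,y/M)$ with $\int\phi=1$, $\phi\le C/y$ and $|\phi'|\le C/y^2$. Multiply \eqref{recur} by $\phi(\eta)$ and integrate. Since $\int_0^{y/M}|G(s+l\eta)|\,d\eta\le y^{1/2}\|G\|_{L_2(\mathcal I)}$, we have
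\begin{gather*}
\Bigl|\int c_l\phi\,G(s+l\eta)\,d\eta\Bigr|\le Cy^{-1/2}\|G\|_{L_2(\mathcal I)},\\
\Bigl|\int c_l\phi\,G'(s+l\eta)\,d\eta\Bigr|=\frac1l\Bigl|\int(c_l\phi)'\,G(s+l\eta)\,d\eta\Bigr|\le Cy^{-3/2}\|G\|_{L_2(\mathcal I)}.
\end{gather*}
This proves \eqref{markov}. Every point of $[x,2\pi-x]$ is an endpoint of a subinterval of length $y$, so \eqref{markov2} follows from \eqref{estPhi} and \eqref{form}.
\end{proof}

\begin{lem}\label{lem:lower}
If $\Sd\in\mathcal D_{\Om,N}$, then $(y/\pi)^{4N-3}\|g\|_{L_2}^2\le C\q[g]$ for all $g\in\mathcal H_x$.
\end{lem}

\begin{proof}
The left-hand side decreases with $N$, so we may keep $N$ equal to the number of exceptional indices. Take $\eta=y/(100\Om)$, and fix $j\in\mathcal B$ and a unit vector $\xi$.

\smallskip\underline{\textsc{Step 1}: Lower bound for $E'(j)$.} For $j'\in\mathcal B$ we have $|j-j'|\eta<1$, so $|1-e^{i(j-j')\eta}|\ge|j-j'|\eta/2$. The numbers $j-j'$ with $j'\ne j$ are $2N-2$ distinct nonzero integers. Using $r!\ge a^re^{-a}$ with $a=200\Om$, we get
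\begin{equation}\label{Eprime}
|E'(j)|\ge(\eta/2)^M((N-1)!)^2\ge\frac{y^M}{200\,\Om\,e^{400\Om}} .
\end{equation}

\underline{\textsc{Step 2}: Upper bound for $E'(j)g^\wedge(j)$.} Put $\psi=(SS^*)^{-1}(te^{ijt}\xi)$. By \eqref{frame}, $\|\psi\|_{L_2}\le C$. By \eqref{SS}, $\psi=te^{ijt}\xi-\frac12\Phi_{\rm r}*\psi$, so $|\psi|+|\psi'|\le C$ on $[-\pi,\pi]$. For regular $n$, integration by parts gives
\[
\rho_{nk}|v_{nk}^*\psi^\wedge(\pm\rho_{nk})|\le|v_{nk}^*\psi(\pi)|+|v_{nk}^*\psi(-\pi)|+\int_{-\pi}^\pi|v_{nk}^*\psi'(t)|\,dt .
\]
Square this, sum over $k$, and use $A_n\le\frac4\pi I$. The result is
\[
\sum_k|v_{nk}^*\psi^\wedge(\pm\rho_{nk})|^2\le Cn^{-2}.
\]
Because $0\in\mathcal B$, we also have $|E(\pm\rho_{nk})|\le C\min\{1,n\eta\}$. Finally, $(w_\eta^\wedge)'(j)=E'(j)g^\wedge(j)$. Hence \eqref{comp} and the Cauchy--Schwarz inequality yield
\begin{align*}
|E'(j)\,\xi^*g^\wedge(j)|&=|(w_\eta,te^{ijt}\xi)|=|(S^*w_\eta,S^*\psi)|\\
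&\le C\q[g]^{1/2}\Bigl(\sum_{n\ge1}\min\{n^{-2},\eta^2\}\Bigr)^{1/2}\le Cy^{1/2}\q[g]^{1/2}.
\end{align*}

\underline{\textsc{Step 3}.} With \eqref{Eprime}, this gives $|g^\wedge(j)|^2\le Cy^{1-2M}\q[g]$, where $2M-1=4N-3$. It remains to apply \eqref{frame} to $g$ itself:
\[
\|g\|_{L_2}^2\le C\Bigl(\q[g]+\sum_{j\in\mathcal B}|g^\wedge(j)|^2\Bigr)\le C(y/\pi)^{3-4N}\q[g].\qedhere
\]
\end{proof}

\section{Uniform stability for the inverse problem}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Fix $x\in(0,\pi)$, and put $y=\pi-x$ and $R=(I+\bF_x)^{-1/2}$. For $j=0,1$, define operators from $\mathcal H_x$ to $\mathbb C^m$ by
\[
\bk_jg=\int_0^x\partial_x^jK(x,t)\,g(t)\,dt,\qquad\bff_jg=\int_0^x\partial_x^jF(x,t)\,g(t)\,dt .
\]
Relations involving $\bk_1$ or $Q(x)$ are understood for almost all $x$.

\smallskip\underline{\textsc{Step 1}: One problem.} Equation \eqref{GL}, its derivative in $x$, and its value at $t=x$ read
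\begin{equation}\label{kf}
\bk_0=-\bff_0R^2,\qquad\bk_1=-(\bff_1+b\bff_0)R^2,\qquad b=-F(x,x)-\bk_0\bff_0^* .
\end{equation}
By \eqref{form}, $\q[g]=\|R^{-1}g\|_{L_2}^2$. So Lemma~\ref{lem:lower} and the lower bound $\eps$ give
\begin{equation}\label{estR}
\|R\|\le C\alpha^{-1/2}.
\end{equation}
For $G=\frac12\Phi*g$ we have $\bff_jg=G^{(j)}(x)$, so \eqref{markov2} gives $\|\bff_jR\|\le Cy^{-j-1/2}$. If $y<\eps^2$, we use instead the bound $\|\bff_jR\|\le C\eps^{-1}\le C\eps^{-2j-1}$, which follows from \eqref{estPhi}. In view of \eqref{kf}, we obtain successively
\begin{equation}\label{estk}
\|\bff_jR\|\le Cz^{-j-1/2},\qquad\|b\|\le Cz^{-1},\qquad\|\bk_jR^{-1}\|\le Cz^{-j-1/2}.
\end{equation}
Differentiating the last relation in \eqref{kf}, we get
\[
-\tfrac12Q(x)-\Phi'(2x)=bF(x,x)+\bk_1\bff_0^*+\bk_0\bff_1^* .
\]
Since $\bk_i\bff_j^*=(\bk_iR^{-1})(\bff_jR)^*$ and $z\le\pi+1$, estimate \eqref{p1} follows.

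\smallskip\underline{\textsc{Step 2}: Two problems.} By \eqref{kf}, $\bk_0\hat\bF_x\tilde\bk_0^*=\bk_0\tilde\bff_0^*-\bff_0\tilde\bk_0^*$ and $\tilde\bff_0\tilde\bk_0^*=\tilde\bk_0\tilde\bff_0^*$. Therefore
\begin{equation}\label{bhat}
-\hat b=\hat F(x,x)+\bk_0\hat\bff_0^*+\hat\bff_0\tilde\bk_0^*+\bk_0\hat\bF_x\tilde\bk_0^* .
\end{equation}
This is the Gelfand--Levitan form of the reconstruction formula in \cite[Proposition~6.5]{B25}. Writing its terms as integrals and differentiating, we find
\begin{align}
-\tfrac12\hat Q(x)-\hat\Phi'(2x)={}&b\hat F(x,x)+\hat F(x,x)\tilde b+\bk_1\hat\bF_x\tilde\bk_0^*+\bk_0\hat\bF_x\tilde\bk_1^*\notag\\
&+\bk_1\hat\bff_0^*+\bk_0\hat\bff_1^*+\bk_0\hat\bff_0^*\tilde b+\hat\bff_0\tilde\bk_1^*+\hat\bff_1\tilde\bk_0^*+b\hat\bff_0\tilde\bk_0^* .\label{Qhat}
\end{align}
Suppose that a number $\Delta$ satisfies
\begin{equation}\label{Delta}
\begin{gathered}
\|\hat F(x,x)\|_p+\|R\hat\bF_x\tilde R\|_p\le C\Delta,\\
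\|\hat\bff_jR\|_p+\|\hat\bff_j\tilde R\|_p\le C\Delta z^{-j-1/2},\quad j=0,1.
\end{gathered}
\end{equation}
Insert $R^{-1}R$ after each $\bk_j$ and $\tilde R\tilde R^{-1}$ before each $\tilde\bk_j^*$ in \eqref{bhat} and \eqref{Qhat}. Then \eqref{estk} gives, term by term,
\begin{equation}\label{master}
\|\hat b(x)\|_p\le C\Delta z^{-1},\qquad\|\hat Q(x)+2\hat\Phi'(2x)\|_p\le C\Delta z^{-2}.
\end{equation}

\underline{\textsc{Step 3}: Choice of $\Delta$.} We have $\sup_t\|\hat\Phi(t)\|_p\le\|\hat\Phi(0)\|_p+\sqrt{2\pi}\,\|\hat\Phi'\|_{L_2(0,2\pi),p}$. Hence the $p$-norms of $\hat F(x,x)$, $\hat\bF_x$, $\hat\bff_0$ and $\hat\bff_1$ are at most $C_0d_p$. By \eqref{estR} and the inequality $\alpha\le2$, condition \eqref{Delta} holds with $\Delta=d_p/\alpha$. This proves \eqref{p2}.

In proving \eqref{p3} we may assume $\vartheta\le1$, because of \eqref{p1}. We check \eqref{Delta} for $p=\infty$ and $\Delta=d_\infty+\vartheta$. The Hermitian form $\q-\tilde\q$ satisfies $|\q-\tilde\q|\le\vartheta\q$, so
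\[
|(\hat\bF_\pi g,g_1)|\le\vartheta\,\q[g]^{1/2}\q[g_1]^{1/2}\le\sqrt2\,\vartheta\,\q[g]^{1/2}\tilde\q[g_1]^{1/2},\qquad g,g_1\in\mathcal H_\pi .
\]
It follows that $\|R\hat\bF_x\tilde R\|\le\sqrt2\,\vartheta$ and $\|\hat\Phi*g\|_{L_2(0,\pi)}\le C\vartheta\,\q[g]^{1/2}$. Now \eqref{markov} with $\Psi=\hat\Phi$, $s=x$ and $\mathcal I=(x,\pi)$ gives $\|\hat\bff_jR\|\le C\Delta y^{-j-1/2}$. If $y<\eps^2$, we use $\|\hat\bff_jR\|\le Cd_\infty/\eps$ instead. The bounds for $\hat\bff_j\tilde R$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}, parts {\rm(i)} and {\rm(iii)}]
Apply Theorem~\ref{thm:point} with $\eps=0$, and put $\nu=4N-3$, $y=\pi-x$. The term $2\hat\Phi'(2x)$ contributes at most $2\pi^\gamma d_\infty$ to the weighted norm of $\hat Q$. If $d_\infty\le\de$, then \eqref{p1} and \eqref{p2} give
\[
\int_0^\pi y^{2\gamma}\|\hat Q(x)+2\hat\Phi'(2x)\|^2dx\le C\int_0^{\de^{1/\nu}}y^{2\gamma-4}\,dy+C\pi^{2\nu}\de^2\int_{\de^{1/\nu}}^\pi y^{2\gamma-4-2\nu}\,dy .
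\]
For $\gamma>\frac32$, the right-hand side is at most $C(\Om,N,\gamma)\varpi(\de)^2$. This proves (i). Part (iii) follows from \eqref{p3}, since $y^{\gamma-2}\in L_2(0,\pi)$.
\end{proof}

\begin{proof}[Proof of \eqref{inverse}]
We have $\alpha\ge\eps^2$ and $\|z^{-2}\|_{L_2(0,\pi)}\le\eps^{-3}$. So \eqref{p1} and \eqref{p2} give the bounds for $Q$ and $\hat Q$. Letting $x\to\pi$ in \eqref{estk} and \eqref{master}, we get $\|b(\pi)\|\le C\eps^{-2}$ and $\|\hat b(\pi)\|_p\le C\eps^{-4}d_p$. It remains to use $h=-\Phi(0)$, \eqref{recover} and \eqref{estPhi}.
\end{proof}

\section{Uniform stability for the direct problem}\label{sec:dir}

Here we prove \eqref{direct}, which completes the proof of Theorem~\ref{thm:two}. The potentials with data in $\mathcal D_\Om$ form an unbounded set, so the usual estimates in terms of $\|Q\|$ are not available. Lemma~\ref{lem:markov} takes their place.

\smallskip\underline{\textsc{Step 1}: The wave kernel.} Put
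\[
U(s,x)=\sum_u\frac{\sin\rho_us}{\rho_u}\,v_uY_u(x)^*,\qquad L(s,x)=F(s,x)+\int_0^xF(s,t)K(x,t)^*\,dt .
\]
For a fixed problem, the functions $Y_u$ are uniformly bounded, and $|\operatorname{Im}\rho_u|\le\Om$. Apply \eqref{bessel} on the intervals $(2\pi l,2\pi(l+1))$. It shows that, for $\tau>\Om$, the series for $e^{-\tau s}U(s,x)$ converges in $L_2(0,\infty)$ uniformly in $x\in[0,\pi]$.

Let $s>0$, $0\le t\le\pi$, $s\ne t$ and $s+t<2\pi$. Then $\sum_na_n\frac{\sin ns}n\cos nt=\mathbf 1_{s>t}$, where the term $n=0$ is $s/\pi$. By Lemma~\ref{lem:Phi},
\[
\sum_n\sum_k\be_{nk}\frac{\sin\rho_{nk}s}{\rho_{nk}}\cos\rho_{nk}t=\mathbf 1_{s>t}I+\int_0^sF(\sigma,t)\,d\sigma ,
\]
with bounded partial sums. Substitute \eqref{transf} into $U$, and note that $L(\sigma,x)=-K(x,\sigma)^*$ for $\sigma<x$ by \eqref{GL}. We obtain
\begin{equation}\label{U}
U(s,x)=0\quad(s<x),\qquad U(s,x)=I+\int_x^sL(\sigma,x)\,d\sigma\quad(x<s<2\pi-x).
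\end{equation}
For a unit vector $\xi$, the function $g=\bk_0^*\xi$ satisfies $\q[g]\le C/(\pi-x)$ by \eqref{estk}. Hence \eqref{markov2} gives
\begin{equation}\label{estL}
\|L(s,x)\|\le\frac C{\pi-x},\qquad x\le s\le2\pi-x .
\end{equation}
For $x=0$ this holds because $L(s,0)=\Phi(s)$.

\smallskip\underline{\textsc{Step 2}: An identity for $\hat\Phi$.} For $\tau>\Om$, put
\[
\Gamma(x)=\int_0^\infty e^{-\tau s}U(s,x)^*\,ds=\sum_u\frac{Y_u(x)Y_u(0)^*}{\la_u+\tau^2}.
\]
This is the Green function of the problem with the source at $0$. It solves \eqref{eqv} with $\la=-\tau^2$, satisfies the boundary condition at $\pi$, and $\Gamma'(0)-h\Gamma(0)=-I$. Since $\Gamma(0)$ is Hermitian, Green's formula gives
\[
-\hat\Gamma(0)=\int_0^\pi\Gamma^*\hat Q\,\tilde\Gamma\,dx+\Gamma(0)^*\hat h\,\tilde\Gamma(0)+\Gamma(\pi)^*\hat H\,\tilde\Gamma(\pi).
\]
We invert the Laplace transform. By \eqref{U}, the last term does not contribute for $t<2\pi$, and for such $t$
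\begin{gather}
-\int_0^t\hat\Phi(s)\,ds=\int_0^{t/2}T(t,x;\hat Q(x))\,dx+T(t,0;\hat h),\label{green}\\
T(t,x;X)=\int_x^{t-x}U(s,x)\,X\,\tilde U(t-s,x)^*\,ds .\notag
\end{gather}

\underline{\textsc{Step 3}.} By \eqref{U}, we have $T=0$ and $\partial_tT=X$ at $t=2x$. For $2x<t<2\pi$,
\[
\partial_t^2T=L(t-x,x)X+X\tilde L(t-x,x)^*+\int_x^{t-x}L(s,x)X\tilde L(t-s,x)^*\,ds .
\]
The interval of integration is shorter than $2(\pi-x)$, so $\|\partial_t^2T\|_2\le C\|X\|_2/(\pi-x)$ by \eqref{estL}. Differentiating \eqref{green} twice, we get, for almost all $t\in(0,2\pi)$,
\[
\|\hat\Phi'(t)\|_2\le\frac12\|\hat Q(t/2)\|_2+C\int_0^{t/2}\frac{\|\hat Q(x)\|_2}{\pi-x}\,dx+C\|\hat h\|_2 .
\]
By Hardy's inequality, the operator $\phi\mapsto\int_0^s\frac{\phi(x)}{\pi-x}\,dx$ has norm at most $2$ in $L_2(0,\pi)$. Hence $\|\hat\Phi'\|_{L_2,2}\le C\mathsf D_2$. Also $\hat\Phi(0)=-\hat h$, and $\|\hat\om\|_2\le\mathsf D_2$ by \eqref{om}. This proves \eqref{direct}.\qed

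\section{Comparison of the distances}\label{sec:Z}

\begin{lem}\label{lem:Z}
For $\Sd,\St\in\mathcal D_\Om$ and every partition, $d_\infty\le CZ$.
\end{lem}

\begin{proof}
By \eqref{estPhi}, $d_\infty\le C$, so we may assume $Z<\frac12$. Call $\{(n,k)\}_{k=1}^m$ the $n$th cluster, and put $n_0=\lceil10\Om\rceil$. A block meeting two regular clusters has $\zeta_s\ge\frac45$, which is impossible. So each cluster with $n>n_0$ is a union of blocks $J_s$, $s\in\Sigma_n$. For these blocks $s\ge n-n_0$, whence $n\le Cs$. For all blocks, $\|\be(J_s)\|+\|\tilde\be(J_s)\|\le C$. Note also that $\sum\zeta_s\le2Z$.

Let $r_s$ be one of the numbers $\rho_u$, $u\in J_s$. All $\rho_u$ and $\tilde\rho_u$ with $u\in J_s$ lie within distance $\zeta_s$ of $r_s$. For any scalar function $\psi$,
\begin{multline}\label{block}
\sum_{u\in J_s}\bigl(\psi(\rho_u)\be_u-\psi(\tilde\rho_u)\tilde\be_u\bigr)=\psi(r_s)\hat\be(J_s)\\
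+\sum_{u\in J_s}\bigl(\psi(\rho_u)-\psi(r_s)\bigr)\be_u-\sum_{u\in J_s}\bigl(\psi(\tilde\rho_u)-\psi(r_s)\bigr)\tilde\be_u .
\end{multline}
By \eqref{basic}, this has norm at most $C\zeta_s$ whenever $|\psi|+|\psi'|\le C$ on a convex set containing these points. Taking $\psi=1$ gives $\|\hat\Phi(0)\|\le CZ$.

Next, fix $t\in[0,2\pi]$. For the blocks covering the clusters $n\le n_0$, take $\psi(\rho)=\rho\sin\rho t$. For $s\in\Sigma_n$, take
\[
\psi(\rho)=\rho\sin\rho t-n\sin nt-(\rho-n)nt\cos nt,\qquad|\rho-n|\le\Om/(n+1).
\]
In both cases $|\psi|+|\psi'|\le C$. Differentiating \eqref{Phi} termwise in the sense of distributions, we obtain
\[
-\hat\Phi'(t)=\sum_{n>n_0}\bigl(n\hat A_n\sin nt+nt\hat B_n\cos nt\bigr)+r(t),\qquad\|r(t)\|\le CZ .
\]
By Parseval's identity, it remains to prove
\begin{equation}\label{AB}
\sum_{n>n_0}n^2\bigl(\|\hat A_n\|^2+\|\hat B_n\|^2\bigr)\le CZ^2,
\end{equation}
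which also implies $\hat\om=0$.

Sum \eqref{block} with $\psi(\rho)=\rho-n$ over $s\in\Sigma_n$, and apply \eqref{basic} to the whole cluster. This gives
\[
n\|\hat B_n\|\le\Om\sum_{s\in\Sigma_n}\zeta_s+C\max_{s\in\Sigma_n}s\zeta_s ,
\]
and the part of \eqref{AB} with $\hat B_n$ follows.

For $\hat A_n$, the triangle inequality would lose a factor depending on $m$. Let $P_s$ and $\tilde P_s$ be the orthogonal projectors onto the ranges of $\be(J_s)$ and $\tilde\be(J_s)$. The Gram matrix of $v_{n1},\dots,v_{nm}$ has the same eigenvalues as $A_n$. So its principal submatrices are bounded below by $\frac1\pi$, and hence so are the nonzero eigenvalues of $\be(J_s)$, $s\in\Sigma_n$. Therefore $\sum_{\Sigma_n}P_s\le\pi A_n\le4I$, and likewise $\sum_{\Sigma_n}\tilde P_s\le4I$. Now
\[
\hat A_n=\sum_{s\in\Sigma_n}P_s\hat\be(J_s)+\sum_{s\in\Sigma_n}(I-P_s)\hat\be(J_s)\tilde P_s .
\]
The inequality $\|\sum P_sX_s\|^2\le\|\sum P_s\|\sum\|X_s\|^2$ and its adjoint give $\|\hat A_n\|^2\le16\sum_{\Sigma_n}\zeta_s^2$. Since $n\le Cs$, this proves \eqref{AB}.
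\end{proof}

The upper bound in Theorem~\ref{thm:const} follows from Lemma~\ref{lem:Z}, estimate \eqref{inverse} with $p=\infty$, and \eqref{norms}. The estimate in Corollary~\ref{cor:free} follows from Lemma~\ref{lem:Z}, inclusion \eqref{incl}, and \eqref{p2} with $\eps=0$.

\begin{example}\label{ex:Z}
Let $m=2$. Take the data of $\mathcal L(0,0,0)$ and replace $\rho_{11},\rho_{12}$ by $1-\theta$, $1+\theta$. Call the result $\Sd$, and obtain $\St$ from it by rotating $v_{11}=\sqrt{2/\pi}\,e_1$ and $v_{12}=\sqrt{2/\pi}\,e_2$ through the angle $\theta$. For small $\theta>0$, both sequences lie in $\mathcal S_{1,1/2}$ by Proposition~\ref{prop:known}(ii). We have
\[
\hat\Phi(t)=2\sin t\,\sin\theta t\;\hat\be_{11},\qquad\|\hat\be_{11}\|=\tfrac2\pi\sin\theta .
\]
So $d_p$ and $\mathsf D_p$ are $O(\theta^2)$. On the other hand, the block containing $(1,1)$ is either a singleton or has $\zeta_s\ge\theta$. Hence $Z\ge c_0\theta$ for every partition.
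\end{example}

\section{Sharpness of the estimates}\label{sec:sharp}

Our examples change finitely many data of $\mathcal L(0,0,0)$. This construction goes back to \cite{GL51}; see \cite{KST12} for its relation to Bessel-type singularities. Let $m=1$ and $F(s,t)=\mathbf e(s)^T\Theta\,\mathbf e(t)$, where $\mathbf e$ is a real column function and $\Theta$ is a constant real diagonal matrix. Then \eqref{GL} is solved by
\[
K(x,t)=-\mathbf e(x)^T\Bigl(I+\Theta\int_0^x\mathbf e\mathbf e^T\Bigr)^{-1}\Theta\,\mathbf e(t),
\]
so that
\begin{equation}\label{det}
Q(x)=-2\frac{d^2}{dx^2}\log\det\Bigl(I+\Theta\int_0^x\mathbf e\mathbf e^T\Bigr).
\end{equation}

Fix $N\ge1$. For $\tau>0$, let $\Sd_\tau$ be the scalar data with $\rho_n=n$ and
\[
\be_n=\frac\tau{1+\tau}\,a_n\quad(n<N),\qquad\be_n=a_n\quad(n\ge N).
\]
They have lower bound $(\tau/(1+\tau))^{1/2}$, so they are spectral data by Proposition~\ref{prop:known}(ii). They lie in $\mathcal S_{\Om,0}\cap\mathcal D_{\Om,N}$ whenever $\Om\ge N^{3/2}$. Apply \eqref{det} with $\mathbf e=(\sqrt{a_n}\cos nt)_{n<N}$ and $\Theta=-(1+\tau)^{-1}I$. With $y=\pi-x$, the potential is
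\begin{equation}\label{qtau}
q_\tau=-2\frac{d^2}{dy^2}\log\det\bigl(\tau I+W(y)\bigr),\qquad W(y)=\int_{\pi-y}^\pi\mathbf e\mathbf e^T\,dt .
\end{equation}
For $N=1$ we get $q_\tau=2(y+\pi\tau)^{-2}$ and $H=-1/(\pi\tau)$. So $H$ is unbounded on $\mathcal D_\Om$, and the power $z^{-2}$ in \eqref{p1} and the power $\eps^{-3}$ in \eqref{inverse} cannot be improved.

\begin{proof}[Proof of Theorem~\ref{thm:free}{\rm(ii)} and of the last claim of Corollary~\ref{cor:free}]
It suffices to treat $m=1$, since one may take the direct sum with a zero problem. Put $\nu=4N-3$. In this proof, $c,c_1,c_2,c_3$ and the constants implied by $\asymp$ are positive and depend only on $N$ and $\gamma$.

The least eigenvalue $\mu(y)$ of $W(y)$ is the minimum of $\|g\|_{L_2(\pi-y,\pi)}^2$ over the polynomials $g(t)=\sum_{l<N}g_l(1+\cos t)^l$ with $\|g\|_{L_2(0,\pi)}=1$. For these, $\sum|g_l|^2\asymp1$. Let $y\le1$. The substitution $r=1+\cos t$, scaling, and the equivalence of norms on polynomials of degree less than $N$ give
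\[
\|g\|_{L_2(\pi-y,\pi)}^2\asymp\int_0^{1-\cos y}\Bigl|\sum_{l<N}g_lr^l\Bigr|^2\frac{dr}{\sqrt r}\asymp\sum_{l<N}|g_l|^2y^{4l+1}.
\]
Hence $\mu(y)\asymp y^\nu$ for $y\le1$, and by monotonicity for $y\le\pi$.

Compare $\Sd_\tau$ with $\Sd_{2\tau}$. For the partition into clusters, $d_\infty+Z\le c_3\tau$. By \eqref{qtau}, $q_\tau-q_{2\tau}=2\ell''(y)$, where
\[
\ell(y)=\log\frac{\det(2\tau I+W(y))}{\det(\tau I+W(y))}\asymp\frac\tau{\tau+\mu(y)} .
\]
Thus $c_1\tau y^{-\nu}\le\ell(y)\le c_2\tau y^{-\nu}$ for $\tau^{1/\nu}\le y\le\pi$. Fix $a\ge2$ with $c_2a^{-\nu}\le c_1/4$. For $\tau^{1/\nu}\le y\le\pi/a^2$, put $\varsigma=c_1\tau y^{-\nu-1}/(a-1)$. The mean value of $\ell'$ is at most $-3\varsigma/4$ on $(y,ay)$ and at least $-\varsigma/4$ on $(ay,a^2y)$. So $\int_y^{a^2y}|\ell''|\ge\varsigma/2$, and the Cauchy--Schwarz inequality gives
\[
\int_y^{a^2y}s^{2\gamma}|\ell''(s)|^2\,ds\ge c\,\tau^2y^{2\gamma-2\nu-3}.
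\]
For small $\tau$, sum these inequalities over the points $y=a^{2j}\tau^{1/\nu}\le\pi/a^2$, $j\ge0$. The first term is $c\tau^{(2\gamma-3)/\nu}$, which is at least $c$ if $\gamma\le\frac32$. The last term is at least $c\tau^2$. If $\gamma=\nu+\frac32$, there are at least $c\log(1/\tau)$ terms, each equal to $c\tau^2$. Taking $\tau=\de/c_3$ proves Theorem~\ref{thm:free}(ii).

The same bounds show that $\|y^\gamma(q_\tau-q_{2\tau})\|_{L_2}/Z\to\infty$ as $\tau\to0$ when $\gamma\le4N-\frac32$. With $N=\lfloor\Om^{2/3}\rfloor$, this is the last claim of Corollary~\ref{cor:free}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:const}]
Take $N=1$ and $\tau=\eps^2/(1-\eps^2)\le\frac13$. Integration over $0<y<\pi\tau$ gives $\|q_\tau-q_{2\tau}\|_{L_2}\ge c_0\tau^{-3/2}$.

Let $r$ be the power of $2$ with $m/2<r\le m$. Let $O$ be the symmetric orthogonal $(r\times r)$ Sylvester--Hadamard matrix, whose entries are $\pm r^{-1/2}$. Padding $(I+O)/2$ with zeros gives an orthogonal projector $P$ in $\mathbb C^m$ with $\sum_{j,k}|P_{jk}|\ge c_0m^{3/2}$. Put
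\[
Q=q_\tau I,\qquad\tilde Q=q_\tau(I-P)+q_{2\tau}P,
\]
and form the boundary coefficients in the same way. Both problems have data in $\mathcal S_{\Om,\eps}$. For the partition into clusters, $Z=\|\hat A_0\|\le\tau$. The left-hand side of \eqref{old} is at least $c_0m^{3/2}\tau^{-3/2}$, so $\mathfrak C\ge c_0m^{3/2}\eps^{-5}$.

Finally, let $m=1$, $\rho_0=i\Om$ and $\be_0=\kappa>0$, and keep the other data of $\mathcal L(0,0,0)$. Then $F(s,t)=\kappa\cosh\Om s\cosh\Om t-\frac1\pi$, and the determinant in \eqref{det} equals
\[
D_\kappa(x)=\frac{\pi-x}\pi\Bigl(1+\kappa\int_0^x\cosh^2\Om t\,dt\Bigr)+\frac{\kappa\sinh^2\Om x}{\pi\Om^2}.
\]
Put $\sigma=\Om^{-1}\sinh\pi\Om$. At most two eigenvalues of $I+\bF_\pi$ differ from $1$. Their product is $D_\kappa(\pi)=\kappa\sigma^2/\pi$, and the larger one tends to $1$ as $\kappa\to0$. So for each small $\eps$ there is $\kappa\sim\pi\eps^2/\sigma^2$ such that the least eigenvalue is $\eps^2$. By Proposition~\ref{prop:known}(ii), the sequences with $\be_0=\kappa$ and $\tilde\be_0=2\kappa$ lie in $\mathcal S_{\Om,\eps}$. For the partition into singletons, $Z=\kappa$.

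Put $x=\pi-\kappa s$. As $\kappa\to0$, we have $\pi D_\kappa/\kappa\to s+\sigma^2$ and $\pi D_{2\kappa}/\kappa\to s+2\sigma^2$, locally uniformly in $s$ and with all derivatives. By \eqref{det},
\[
\kappa^2\hat Q\to2(s+\sigma^2)^{-2}-2(s+2\sigma^2)^{-2}.
\]
Integrating over $0<s<\sigma^2$, we get, for small $\eps$,
\[
\mathfrak C(1,\Om,\eps)\ge\frac{\|\hat Q\|_{L_2}}{Z}\ge c_0\sigma^{-3}\kappa^{-5/2}.
\]
Since $\kappa\sim\pi\eps^2/\sigma^2$ and $\sigma\ge e^{\pi\Om}/(4\Om)$, the last assertion of the theorem follows.
\end{proof}

\end{document}
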